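\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\U}{\mathrm U}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\bH}{\mathbf H}
\newcommand{\e}{\mathbf e}
\newcommand{\h}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\slt}{\mathfrak{sl}_n^{\theta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\End}{\mathrm{End}}
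\newcommand{\Hom}{\mathrm{Hom}}

\title[Torus fixed points and quasi-split symmetric pairs]
{Torus fixed points and the Lagrangian construction\\ of quasi-split symmetric pairs of $\U(\mathfrak{sl}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Li's theorem realizing $\U(\slt)$ and its idempotent form in a projective limit of Borel--Moore homologies of Steinberg varieties of isotropic flags.
Restriction to torus fixed points turns the geometric generators into the usual operators on tensor space, so that no relation has to be checked, and one transversality lemma controls the transfer maps.
We also recover the homological basis, and correct the formula for one generator in the orthogonal case with $n$ even.
\end{abstract}

\maketitle

\section*{Introduction}

Beilinson, Lusztig and MacPherson built quantum $\mathfrak{gl}_n$ from pairs of $n$-step flags~\cite{BLM}.
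Ginzburg found a Lagrangian counterpart, in which $\U(\mathfrak{sl}_n)$ is recovered from the top Borel--Moore homology of Steinberg varieties~\cite{G91,CG97}.
For isotropic flags, the first construction leads to a quantization of the fixed-point subalgebra $\slt$ of a quasi-split symmetric pair~\cite{BKLW}.
The second was carried out by Li~\cite[Theorems 3.1.1 and 3.2.1]{L21}.
He showed that certain explicit sums of conormal classes, in a projective limit of convolution algebras, generate $\U(\slt)$ and its idempotent form.

Li's proof has two long parts.
The projective system is set up by means of the normality of certain nilpotent orbit closures, Slodowy slices and perverse sheaves.
The relations in a presentation of $\U(\slt)$ are then verified, with separate studies of $n=3$ and $n=2$, and the monomial bases of~\cite{BKLW} enter the proof of injectivity.

Other approaches to the individual convolution algebras are now known.
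Following Vasserot~\cite{V93}, one can check the relations of a larger algebra on equivariant homology or $K$-theory; see~\cite{FMX19,DM19,SW24} and, most recently, Su and Yang~\cite{SY26}.
Luo, Xu and Yang~\cite{LXY24} identify the top homology with a Schur algebra, for any connected reductive group, by passing through complete flags.
An explicit isomorphism of this kind for Schur superalgebras is given in~\cite{Y26}.
For Li's theorem one needs, in addition, the images of the particular generators and the effect of the transfer maps on fundamental classes.

The aim of this article is to prove the whole theorem directly, projective system included.
There are three steps.
First, a recursion along a Jordan block shows that the embedding used for stabilization is transverse to the group orbits.
This determines the transfer map on fundamental classes, and associativity of convolution makes it multiplicative.
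Second, restriction to pairs of torus fixed points embeds each convolution algebra in a matrix algebra.
The fixed points index the standard basis of $(\Q^n)^{\otimes d}$, and the geometric generators become exactly the matrices by which the generators of $\slt$ act there.
Third, the PBW theorem shows that these tensor spaces are jointly faithful.
All classical types and both parities of $n$ are handled together.
Beyond basic Lie theory, we quote only the formalism of convolution and the localization formula.
We need no presentation of $\U(\slt)$, no geometry of nilpotent orbits, no sheaves and no multiplication formula.

Several ingredients are borrowed.
The varieties, the transfer maps and Lemma~\ref{cartesian} are from~\cite[4.4]{CG97} and~\cite{L21}; we reprove what we use.
Computing convolution at fixed points is standard, see~\cite[5.11]{CG97}, and our normalization is that of the Lagrangian residues of Maulik and Okounkov~\cite[3.4]{MO19}.
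The leading-term argument of Section~\ref{tensor} is an elementary version of the one in~\cite{BLM}.

Along the way we prove an equality of closures that was expected in~\cite[\S2.5]{L21}, and give the sheaf-free proof of multiplicativity requested in~\cite[\S2.6]{L21}.
We also obtain the homological basis of the idempotent form.
The results of~\cite{L21} on rational modules are not treated.

One correction is necessary.
For orthogonal groups and even $n\geq4$, the formula printed in~\cite[\S3.2]{L21} for the middle generator contains a diagonal term which violates a Serre relation.
In that case we prove the theorem for the generator on which Li's own argument is based.
In all other cases we prove it for the printed generators.
The details are in Section~\ref{comparison}.

\tableofcontents

\section{The symmetric pair and its tensor spaces}

In this section we fix the algebraic notation and show that tensor spaces detect all elements of $\U(\slt)$ and of its idempotent form.

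\subsection{Generators}

Fix $n\geq2$, and put $r=\lfloor n/2\rfloor$ and $i'=n+1-i$.
Let $\theta$ be conjugation by $J=\sum_iE_{ii'}$ on $\mathfrak{sl}_n(\Q)$; it exchanges the Chevalley generators $e_i$ and $f_{n-i}$.
Set
\[
E^\theta_{ij}=E_{ij}+E_{i'j'},\qquad
e_{i,\theta}=E^\theta_{i,i+1},\qquad
h_{i,\theta}=E^\theta_{ii}-E^\theta_{i+1,i+1}.
\]
The $E^\theta_{ij}$ with $i<j$ and the $h_{i,\theta}$ with $i<n/2$ form a basis of $\slt$.
For $j-i\geq2$, the matrix $[E^\theta_{i,j-1},E^\theta_{j-1,j}]-E^\theta_{ij}$ is supported at distance $j-i-2$ from the diagonal.
By induction, the $e_{i,\theta}$ and $h_{i,\theta}$, $1\leq i\leq n-1$, generate $\U=\U(\slt)$.

\subsection{The idempotent form}

Let $\Theta$ be the set of $n\times n$ matrices $A=(a_{ij})$ over $\mathbb N$ with $a_{ij}=a_{i'j'}$ and with even sum of entries.
Let $\Lambda\subset\mathbb N^n$ be the set of $\lambda$ such that $\mathrm{diag}(\lambda)\in\Theta$.
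Row and column sums give maps $\ro,\co:\Theta\to\Lambda$.
We write $\ov\Theta$ and $\ov\Lambda$ for the quotients by the equivalences generated by $A\sim A+2I$ and $\lambda\sim\lambda+(2,\dots,2)$.
A class $\ov A$ is determined by the entries $a_{ij}$, $i<j$, together with $\ov{\co(A)}$, and these data can be prescribed freely.

Let $(\delta_i)$ be the standard basis of $\mathbb Z^n$ and put $\alpha_i=\delta_i+\delta_{i'}-\delta_{i+1}-\delta_{(i+1)'}$.
The idempotent form $\dot\U$ is the $\U$-bimodule generated by symbols $1_{\ov\lambda}$, $\ov\lambda\in\ov\Lambda$, subject to
\begin{align}
\label{dotU}
h_{i,\theta}1_{\ov\lambda}=1_{\ov\lambda}h_{i,\theta}=(\lambda_i-\lambda_{i+1})1_{\ov\lambda},
\qquad
e_{i,\theta}1_{\ov\lambda}=1_{\ov{\lambda+\alpha_i}}\,e_{i,\theta}.
\end{align}
Its product is determined by $1_{\ov\lambda}1_{\ov\mu}=\delta_{\ov\lambda,\ov\mu}1_{\ov\lambda}$.
(The eigenvalue has the opposite sign in~\cite[\S1.2]{L21}. The sign above is forced by the second relation, and is the one used in~\cite[\S3.1]{L21}.)

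Fix an order on the pairs $i<j$, and for $A\in\Theta$ set
\[
m_A=\prod_{i<j}\frac{(E^\theta_{ij})^{a_{ij}}}{a_{ij}!}\in\U,\qquad
|A|=\sum_{i<j}a_{ij},\qquad
\|A\|=\sum_{i<j}(j-i)a_{ij}.
\]
These do not involve the diagonal of $A$.
By the PBW theorem and (\ref{dotU}), the elements $\dot m_{\ov A}=m_A1_{\ov{\co(A)}}$, $\ov A\in\ov\Theta$, span $\dot\U$.

\subsection{Tensor spaces}
\label{tensor}

For $d\geq1$, the space $\TT_d=(\Q^n)^{\otimes d}$ has a standard basis $u_p$ indexed by words $p\in\{1,\dots,n\}^d$.
For two words put
\[
A(p,q)=\sum_{a=1}^dE^\theta_{p_aq_a},\qquad \lambda(q)=\co(A(p,q)).
\]
The vector $\lambda(q)$ does not depend on $p$, and every $A\in\Theta$ with sum of entries $2d$ is of the form $A(p,q)$.
Note that $|A(p,q)|$ is the number of places where $p$ and $q$ differ, and that $\|A(p,q)\|=\sum_a|p_a-q_a|$.

Let $\sigma_d$ be the natural representation of $\U$ on $\TT_d$.
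The element $h_{i,\theta}$ multiplies $u_q$ by $\lambda(q)_i-\lambda(q)_{i+1}$.
For $i<j$, the element $E^\theta_{ij}$ sends $u_q$ to the sum of the $u_p$, where $p$ arises from $q$ by changing one letter $j$ to $i$ or one letter $j'$ to $i'$.
Call such a change a \emph{move of type} $(i,j)$.
In particular,
\begin{align}
\label{e-matrix}
\sigma_d(e_{i,\theta})_{pq}=
\begin{cases}
1&\text{if $A(p,q)-E^\theta_{i,i+1}$ is diagonal},\\
0&\text{otherwise}.
\end{cases}
\end{align}
We also write $\sigma_d$ for the representation of $\dot\U$ in which $1_{\ov\lambda}$ is the projection onto the span of the $u_q$ with $\ov{\lambda(q)}=\ov\lambda$.

\begin{lem}
\label{faithful}
\textup{(a)} If $\sigma_d(m_A)_{pq}\neq0$, then $\|A(p,q)\|\leq\|A\|$.

\textup{(b)} The $\dot m_{\ov A}$ form a basis of $\dot\U$. Both $\U$ and $\dot\U$ act faithfully on $\bigoplus_{d\geq1}\TT_d$.
\end{lem}

\begin{proof}
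The number $\sigma_d(m_A)_{pq}\prod_{i<j}a_{ij}!$ counts the sequences of moves from $q$ to $p$ that have $a_{ij}$ moves of type $(i,j)$, the types coming in the prescribed order.
This proves (a), and shows that the entry vanishes if $|A(p,q)|>|A|$.
If $|A(p,q)|=|A|$, each place where $p$ and $q$ differ must be moved exactly once.
This is possible only if $A(p,q)$ and $A$ agree off the diagonal, and then in $\prod_{i<j}a_{ij}!$ ways, so that the entry is $1$.

Now let $u=\sum c_{\ov A}\dot m_{\ov A}$ with coefficients not all zero.
Choose $\ov B$ with $c_{\ov B}\neq0$ and $|B|$ maximal, and words $p,q$ with $\ov{A(p,q)}=\ov B$.
By the above, $\sigma_d(u)_{pq}=c_{\ov B}\neq0$.
This proves the assertions on $\dot\U$.

By the PBW theorem, a nonzero $u\in\U$ is a sum of distinct monomials $m_A$, multiplied on the right by nonzero polynomials in the $h_{i,\theta}$, $i<n/2$.
Since $(\lambda_i-\lambda_{i+1})_{i<n/2}$ takes all integer values, one of these polynomials is nonzero at some $\lambda$.
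Then $u1_{\ov\lambda}\neq0$, so $\sigma_d(u)\neq0$ for some $d$.
\end{proof}

\section{Steinberg varieties of classical type and transfer maps}

In this section we recall the convolution algebras and organize them into a projective system.

\subsection{Isotropic flags}
\label{flags}

Fix $\ve\in\{\pm1\}$ and a parity, where odd parity is allowed only if $\ve=1$ and $n$ is odd.
From now on $v$ runs over the integers $v\geq2$ of this parity, and $d=\lfloor v/2\rfloor$.
Let $\Theta_v\subset\Theta$ and $\Lambda_v\subset\Lambda$ consist of the elements with sum of entries $2d$.

Let $V=\mathbb C^v$ carry a nondegenerate $\ve$-symmetric form, let $G$ be its full isometry group, and let $\g=\mathrm{Lie}\,G$.
Let $\F=\F_v$ be the variety of flags
\[
0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=V,\qquad F_i^\perp=F_{n-i}.
\]
The relative position of $F,F'\in\F$ is the matrix with entries
\[
a_{ij}=\dim\frac{F_i\cap F'_j}{F_{i-1}\cap F'_j+F_i\cap F'_{j-1}}-(v-2d)\,\delta_{i,r+1}\delta_{j,r+1}.
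\]
Let $Y_A$ be the set of pairs in relative position $A$.
Let $\F_\lambda$ be the set of $F$ such that $(F,F)$ is in position $\mathrm{diag}(\lambda)$.
Each $\F_\lambda$ is projective, and is a $G$-orbit by Witt's theorem.

Choose a basis $w_{\pm1},\dots,w_{\pm d}$ of $V$, together with $w_0$ if $v$ is odd, in which $w_a$ pairs only with $w_{-a}$.
Let $T\subset G$ be the diagonal maximal torus, and let $t_a=-t_{-a}$ be the weight of $w_a$.
These weights are distinct, so the $T$-fixed flags are coordinate flags.
They are indexed by words: extend $p\in\{1,\dots,n\}^d$ by $p_{-a}=(p_a)'$, and by $p_0=r+1$ if $v$ is odd, and take $F_i=\mathrm{span}\{w_a\mid p_a\leq i\}$.
We denote this flag by $p$ as well.
The relative position of $p$ and $q$ is the matrix $A(p,q)$ of Section~\ref{tensor}.

Two parabolic subgroups contain a common maximal torus, so every $G$-orbit in $\F\times\F$ contains a $T$-fixed pair.
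Two fixed pairs in the same relative position differ by a signed permutation of the indices, which lifts to $G$.
Hence the $Y_A$, $A\in\Theta_v$, are the $G$-orbits in $\F\times\F$.
On $Y_A$ we have
\begin{align}
\label{rank}
\dim F_k/(F_k\cap F'_k)=\sum_{i\leq k<j}a_{ij}.
\end{align}
Summing over $k$ gives $\|A\|$.
As $\dim F_k\cap F'_k$ can only increase under specialization,
\begin{align}
\label{closure}
Y_B\subseteq\ov Y_A\quad\Longrightarrow\quad \|B\|\leq\|A\|\ \text{ and }\ \co(B)=\co(A).
\end{align}

\subsection{Convolution algebras}

Let $\fp_F\subseteq\g$ be the stabilizer of $F$, and let $\fn_F=\{x\in\g\mid xF_i\subseteq F_{i-1}\ \forall i\}$.
The cotangent bundle of $\F$ is $\M=\M_v=\{(x,F)\mid x\in\fn_F\}$, and the Steinberg variety is
\[
Z=Z_v=\M\times_\g\M=\bigsqcup_{A\in\Theta_v}Z_A,\qquad
Z_A=\{(x,F,F')\in Z\mid (F,F')\in Y_A\}.
\]
Up to a sign on the second cotangent factor, $Z_A$ is the conormal bundle of $Y_A$.
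We put $Z_A=\emptyset$ if $A$ has a negative entry.

We write $H_*$ for Borel--Moore homology over $\Q$.
For $X$ of pure dimension, $[X]$ is the sum of the classes of its irreducible components.
The following facts are part of the formalism in~\cite[2.6, 2.7]{CG97}.
\begin{itemize}
\item[(C1)] For a morphism $f:M'\to M$ of smooth varieties and a closed subvariety $X\subseteq M$, there is a restriction with supports $f^*:H_*(X)\to H_*(f^{-1}X)$. It is the pull-back on $H^*(M,M\setminus X)$, hence functorial. If $f$ is smooth, then $f^*[X]=[f^{-1}X]$.
\item[(C2)] For correspondences between smooth varieties that are proper over both factors, the convolution $z*z'=p_{13*}(p_{12}^*z\cap p_{23}^*z')$ is defined and associative.
\item[(C3)] If $\Gamma$ is the graph of a closed embedding $\iota$ of smooth varieties, the projection formula gives $[\Gamma]*z=(\iota\times1)^*z$ and $z'*[\Gamma]=(1\times\iota)_*z'$.
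\end{itemize}
By (C2), $H_*(Z)$ is an algebra.
The part of $Z$ over $\F_\lambda\times\F_\mu$ has pure dimension $\dim\F_\lambda+\dim\F_\mu$, so a degree count shows that the classes of the irreducible components of $Z$ span a subalgebra.
The $G$-invariants in it form the algebra
\[
\bH(Z_v)=\bigoplus_{A\in\Theta_v}\Q\,[\ov Z_A].
\]

\subsection{Transversality}

Let $C=\mathbb C^{2n}$ carry a nondegenerate $\ve$-symmetric form, and let $y$ be an element of its isometry Lie algebra with two Jordan blocks of size $n$.
As in~\cite{L21}, one may take a regular nilpotent on an $n$-dimensional isotropic subspace and minus its transpose on a dual one.
The spaces $C_i=\ker y^i=y^{n-i}C$ satisfy $C_i^\perp=C_{n-i}$ and $\dim C_i=2i$.

A dagger will mark objects attached to the orthogonal sum $V^\dagger=V\oplus C$, of dimension $v+2n$.
Consider the closed embedding
\[
\iota:\M\to\M^\dagger,\qquad (x,F)\mapsto(x^\dagger,F^\dagger),\qquad x^\dagger=x\oplus y,\quad F_i^\dagger=F_i\oplus C_i.
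\]
The passage from $(F,F')$ to $(F^\dagger,F'^\dagger)$ adds $2I$ to the relative position.

\begin{lem}
\label{cartesian}
Every point of $\M^\dagger$ of the form $(x\oplus y,\widetilde F)$ lies in $\iota(\M)$.
\end{lem}

\begin{proof}
We have $\mathrm{im}\,(x\oplus y)^{n-i}\subseteq\widetilde F_i\subseteq\ker(x\oplus y)^i$, and therefore $C_i\subseteq\widetilde F_i\subseteq V\oplus C_i$.
So $\widetilde F_i=F_i\oplus C_i$ with $F_i=\widetilde F_i\cap V$, and $(x,F)\in\M$.
\end{proof}

\begin{lem}
\label{smooth}
The map $G^\dagger\times\M\to\M^\dagger$, $(g,m)\mapsto g\,\iota(m)$, is smooth.
\end{lem}

\begin{proof}
By equivariance it is enough to show that the differential is onto at $(1,(x,F))$.
The $G^\dagger$-orbits in $\F^\dagger$ are open, so the image of the differential surjects onto the tangent space of $\F^\dagger$.
In the fibre $\fn_{F^\dagger}$ of $\M^\dagger\to\F^\dagger$, the image contains $\fn_F\oplus0$ and $[x^\dagger,\fp_{F^\dagger}]$.
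It remains to see that these two subspaces span $\fn_{F^\dagger}$.

Let $\eta\in\fn_{F^\dagger}$.
Let $P$ and $Q$ be the orthogonal projections onto $V$ and $C$; they preserve $F^\dagger$.
Writing $*$ for the adjoint, we have
\[
\eta=P\eta P+\zeta-\zeta^*,\qquad \zeta=P\eta Q+\tfrac12Q\eta Q.
\]
Here $P\eta P\in\fn_F\oplus0$, while $\zeta$ kills $V$ and maps each $F_i^\dagger$ into $F_{i-1}^\dagger$.
Choose a basis $\{y^kc\mid 0\leq k<n,\ c\in\{c_1,c_2\}\}$ of $C$.
Define $\xi\in\End(V^\dagger)$ by $\xi|_V=0$ and
\[
\xi(c)=0,\qquad \xi(y^{k+1}c)=x^\dagger\xi(y^kc)-\zeta(y^kc).
\]
Since $y^kc\in C_{n-k}$, induction gives $\xi(y^kc)\in F^\dagger_{n-k}$.
In particular the recursion yields $0$ for $k+1=n$, in agreement with $y^nc=0$.
Thus $\xi$ preserves $F^\dagger$ and $[x^\dagger,\xi]=\zeta$.
The flag $F^\dagger$ is self-dual, so $\xi-\xi^*\in\fp_{F^\dagger}$, and $[x^\dagger,\xi-\xi^*]=\zeta-\zeta^*$.
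\end{proof}

\subsection{Transfer maps}

By Lemma~\ref{cartesian}, we have the following equalities in $\M\times\M^\dagger$:
\begin{align}
\label{support}
(\iota\times1)^{-1}(Z^\dagger)=(1\times\iota)(Z),\qquad
(\iota\times1)^{-1}(Z_A)=(1\times\iota)(Z_{A-2I})\quad (A\in\Theta_{v+2n}).
\end{align}
Since $1\times\iota$ maps $Z$ isomorphically onto its image, the formula
\begin{align}
\label{phi}
(1\times\iota)_*\phi(z)=(\iota\times1)^*z
\end{align}
defines a map $\phi:H_*(Z_{v+2n})\to H_*(Z_v)$.
This is the transfer map of~\cite[\S2.6]{L21}.

\begin{prop}
\label{transfer}
The map $\phi$ is an algebra homomorphism.
For $A\in\Theta_{v+2n}$ we have
\[
(\iota\times\iota)^{-1}(\ov Z_A)=\ov Z_{A-2I}
\qquad\text{and}\qquad
\phi([\ov Z_A])=[\ov Z_{A-2I}].
\]
\end{prop}

\begin{proof}
Let $\Gamma$ be the graph of $\iota$.
By (C3), formula (\ref{phi}) reads $\phi(z)*[\Gamma]=[\Gamma]*z$, and right convolution with $[\Gamma]$ is injective on $H_*(Z)$.
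So $\phi$ preserves the unit, and it is multiplicative because
\[
\phi(z*z')*[\Gamma]=[\Gamma]*z*z'=\phi(z)*[\Gamma]*z'=\phi(z)*\phi(z')*[\Gamma].
\]

By Lemma~\ref{smooth}, the map
\[
\beta:G^\dagger\times\M\times\M^\dagger\to\M^\dagger\times\M^\dagger,\qquad (g,m,m')\mapsto(g\,\iota(m),gm'),
\]
is smooth.
As $Z_A$ is $G^\dagger$-stable, (\ref{support}) gives $\beta^{-1}(Z_A)=G^\dagger\times(1\times\iota)(Z_{A-2I})$.
A smooth map is open, so taking preimages under $\beta$ commutes with closure.
Hence $\beta^{-1}(\ov Z_A)=G^\dagger\times X$, where $X=(1\times\iota)(\ov Z_{A-2I})$.
By (C1), $\beta^*[\ov Z_A]$ is the pull-back of $[X]$ along the projection that forgets $g$.
Restricting these two equalities to $g=1$, where $\beta$ is $\iota\times1$, gives the two assertions.
\end{proof}

\section{The Lagrangian construction}

We can now state the theorems.
Let
\[
\widehat\bH=\Big\{(z_v)\in\prod_v\bH(Z_v)\ \Big|\ \phi(z_{v+2n})=z_v\ \ \forall v\Big\}
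\]
be the projective limit, with projections $\phi_v:\widehat\bH\to\bH(Z_v)$.
By Proposition~\ref{transfer}, it is an algebra whose elements are the possibly infinite sums $\sum_{\ov A\in\ov\Theta}c_{\ov A}[\ov Z_{\ov A}]$.
The map $\phi_v$ sends such a sum to $\sum_{A\in\Theta_v}c_{\ov A}[\ov Z_A]$.
We set
\[
\one_{\ov\lambda}=[\ov Z_{\ov{\mathrm{diag}(\lambda)}}],\qquad
\h_i=\sum_{\ov\lambda\in\ov\Lambda}(\lambda_i-\lambda_{i+1})\one_{\ov\lambda}.
\]
Let $\ov\Theta(i)$ be the set of classes $\ov A$ such that $A-E^\theta_{i,i+1}$ is diagonal.
Below we define elements $\e_i$ for $1\leq i\leq n-1$.
We then let $\bH_{n,\ve}\subseteq\widehat\bH$ be the unital subalgebra generated by the $\e_i$ and $\h_i$, and $\dot\bH_{n,\ve}\subseteq\widehat\bH$ the $\bH_{n,\ve}$-bimodule generated by the $\one_{\ov\lambda}$.

\subsection{The case of odd $n$}

Let $\nu=0$ if $\ve=1$ and $v$ is even, and $\nu=1$ otherwise.
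As in~\cite[\S3.1]{L21}, put
\[
\e_i=\sum_{\ov A\in\ov\Theta(i)}(-1)^{a_{ii}+\nu\delta_{i,r+1}}[\ov Z_{\ov A}].
\]

\begin{thm}
\label{odd}
Let $n$ be odd.
There is a unique algebra isomorphism
\[
\U(\slt)\to\bH_{n,\ve},\qquad e_{i,\theta}\mapsto\e_i,\quad h_{i,\theta}\mapsto\h_i.
\]
There is also an algebra isomorphism $\dot\U(\slt)\to\dot\bH_{n,\ve}$ with $1_{\ov\lambda}\mapsto\one_{\ov\lambda}$ and $e_{i,\theta}1_{\ov\lambda}\mapsto\e_i\one_{\ov\lambda}$.
\end{thm}

\subsection{The case of even $n$}

Here we put
\[
\e_i=
\begin{cases}
\displaystyle\sum_{\ov A\in\ov\Theta(i)}(-1)^{a_{ii}}[\ov Z_{\ov A}]
&\text{if $i\neq r$ or $\ve=1$},\\[3ex]
\displaystyle\sum_{\ov A\in\ov\Theta(r)}(-1)^{a_{rr}+1}[\ov Z_{\ov A}]-\sum_{\ov\lambda:\ \lambda_r\text{ odd}}\one_{\ov\lambda}
&\text{if $i=r$ and $\ve=-1$}.
\end{cases}
\]

\begin{thm}
\label{even}
For even $n$, both conclusions of Theorem~\ref{odd} hold with these generators.
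They also hold with $\e_r$ replaced by $-\e_r-1$.
\end{thm}

\subsection{The basis of fundamental classes}

The following is the basis theorem of~\cite[\S3.3]{L21}.
For us it is a consequence of the two theorems, and is not used to prove them.

\begin{prop}
\label{basis}
The classes $[\ov Z_{\ov A}]$, $\ov A\in\ov\Theta$, form a basis of $\dot\bH_{n,\ve}$.
\end{prop}

\section{Proof of Theorems~\ref{odd} and~\ref{even}}

We first embed $\bH(Z_v)$ in a matrix algebra, and then compute the matrices of the generators.

\subsection{Restriction to fixed points}

We use $T$-equivariant Borel--Moore homology, for which see~\cite{AB84,AF24}.
Let $\mathbb K=\Q(t_1,\dots,t_d)$ be the fraction field of $H_T^*(\mathrm{pt})$.
For a $T$-module $E$, let $\eu(E)$ be the product of its weights.
Let $M$ be a smooth $T$-variety with finitely many fixed points, $X\subseteq M$ a closed $T$-stable subvariety, and $z\in H_*^T(X)$.
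For $x\in M^T$, let $z|_x\in\mathbb K$ be the restriction to $x$ of the class in $H_T^*(M)$ Poincar\'e dual to $z$.
We need three standard facts.
\begin{itemize}
\item[(L1)] In top degree, the forgetful map $H_*^T(X)\to H_*(X)$ is an isomorphism matching fundamental classes. The forgetful map commutes with convolution.
\item[(L2)] If $x\notin X$, then $z|_x=0$. If $x$ is a smooth point of $X$, then $[X]|_x=\eu(T_xM/T_xX)$.
\item[(L3)] (Localization formula.) Let $f:M\to M'$ be an equivariant morphism to another such variety, proper on $X$. Then for $x'\in M'^T$,
\[
\frac{(f_*z)|_{x'}}{\eu(T_{x'}M')}=\sum_{x\in M^T,\ f(x)=x'}\frac{z|_x}{\eu(T_xM)}.
\]
\end{itemize}

By (L1), we may regard the elements of $\bH(Z_v)$ as equivariant classes.
The weights of $T_p\F$ are roots, so $\M^T=\F^T$ is the set of words.
Put
\[
\kappa_p=\eu(T_p\F),\qquad \kappa_p^\vee=\eu(T^*_p\F)=(-1)^{\dim\F_{\lambda(p)}}\kappa_p,
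\]
so that $\eu(T_p\M)=\kappa_p\kappa_p^\vee$.
Define
\[
\rho_v:\bH(Z_v)\to\End_{\mathbb K}(\mathbb K\otimes\TT_d),\qquad
\rho_v(z)_{pq}=\frac{z|_{(p,q)}}{\kappa_p^\vee\,\kappa_q}.
\]
Let $\ell(A)$ be the dimension of the fibres of the first projection $Y_A\to\F_{\ro(A)}$.

\begin{prop}
\label{rho}
The map $\rho_v$ is an injective algebra homomorphism, and
\begin{align}
\label{entries}
\rho_v([\ov Z_A])_{pq}=
\begin{cases}
(-1)^{\ell(A)}&\text{if }(p,q)\in Y_A,\\
0&\text{if }(p,q)\notin\ov Y_A.
\end{cases}
\end{align}
More precisely, if $[\ov Z_B]$ occurs in $z\in\bH(Z_v)$, then $\rho_v(z)_{pq}\neq0$ for some $p,q$ with $Y_B\subseteq\ov Y_{A(p,q)}$.
\end{prop}

\begin{proof}
Applying (L3) to $p_{13}:\M^3\to\M^2$ gives
\[
(z*z')|_{(p,s)}=\sum_q\frac{z|_{(p,q)}\,z'|_{(q,s)}}{\kappa_q\kappa_q^\vee},
\]
which says that $\rho_v(z*z')=\rho_v(z)\rho_v(z')$.

The second case of (\ref{entries}) follows from (L2).
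Near a fixed point $(p,q)\in Y_A$, the variety $\ov Z_A$ coincides with $Z_A$, because $Y_A$ is open in its closure.
As a $T$-module, the normal space of this conormal bundle is $N\oplus T^*_{(p,q)}Y_A$, where $N$ is the normal space of $Y_A$ in $\F\times\F$.
So $[\ov Z_A]|_{(p,q)}=(-1)^{\dim Y_A}\kappa_p\kappa_q$, which gives the first case.

Finally, write $z=\sum c_A[\ov Z_A]$ with $c_B\neq0$.
Among the $A$ with $c_A\neq0$ and $Y_B\subseteq\ov Y_A$, choose one with $\dim Y_A$ maximal, and take a fixed point $(p,q)\in Y_A$.
By (\ref{entries}), $\rho_v(z)_{pq}=\pm c_A\neq0$.
In particular $\rho_v$ is injective.
\end{proof}

\subsection{The matrices of the generators}

\begin{prop}
\label{generators}
The homomorphism $\rho_v\phi_v$ sends $\one_{\ov\lambda}$, $\h_i$ and $\e_i$ to $\sigma_d(1_{\ov\lambda})$, $\sigma_d(h_{i,\theta})$ and $\sigma_d(e_{i,\theta})$, respectively.
\end{prop}

\begin{proof}
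If $A$ is diagonal, then $Y_A$ is closed and $\ell(A)=0$.
By (\ref{entries}), this settles $\one_{\ov\lambda}$ and $\h_i$.

Now let $A\in\Theta_v$ be such that $A-E^\theta_{i,i+1}$ is diagonal, and put $\lambda=\ro(A)$.
By (\ref{rank}), the fibre of $Y_A$ over $F\in\F_\lambda$ consists of the $F'$ such that $F_i\cap F_i'$ is a hyperplane of $F_i$ and $F_k\subseteq F'_k$ for all $k\neq i$.
In particular $F'_k=F_k$ for $k\neq i,n-i$.
There are three cases.
\begin{itemize}
\item[(i)] If $|i-n/2|\geq1$, or if $n$ is odd and $i=r$, then $F'_i$ is an arbitrary hyperplane of $F_i$ containing $F_{i-1}$. The fibre is $\mathbb P^{a_{ii}}$.
\item[(ii)] If $n$ is odd and $i=r+1$, then $F'_r/F_r$ is an arbitrary isotropic line in $F_{r+1}/F_r$, a space of dimension $a_{ii}+2+v-2d$. The fibre is projective of dimension $a_{ii}+\nu$.
\item[(iii)] If $n$ is even and $i=r$, one chooses a hyperplane $L$ of $F_r$ containing $F_{r-1}$, and then an isotropic line $F'_r/L\neq F_r/L$ in the plane $L^\perp/L$. The fibre is $\mathbb P^{a_{rr}}$ if $\ve=1$, and an $\mathbb A^1$-bundle over $\mathbb P^{a_{rr}}$ if $\ve=-1$.
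\end{itemize}
In every case the coefficient of $[\ov Z_{\ov A}]$ in $\e_i$ is $(-1)^{\ell(A)}$.
When the fibre is projective, $Y_A$ is closed, and the claim follows by comparing (\ref{entries}) with (\ref{e-matrix}).

There remains case (iii) with $\ve=-1$.
Here $\ov Y_A$ is the union of $Y_A$ and the diagonal of $\F_\lambda$, so the same comparison accounts for all off-diagonal entries.
Since $\lambda_r=a_{rr}+1$, the definition of $\e_r$ shows that its diagonal entries vanish provided that
\begin{align}
\label{vertex}
\rho_v([\ov Z_A])_{pp}=-\frac{1-(-1)^{\lambda_r}}2\qquad\text{for all }p\in\F_\lambda^T.
\end{align}

To prove this, let $\widetilde Z$ be the variety of quadruples $(x,F,L,F')$ in which $F\in\F_\lambda$, $L$ is a hyperplane of $F_r$ containing $F_{r-1}$, the flag $F'$ is obtained from $F$ by replacing $F_r$ with any Lagrangian containing $L$, and $x$ lies in the kernel of the surjection
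\[
\fn_F\to\Hom(F_{r+1}/F_r,\,F_r/L).
\]
It is a vector bundle over a $\mathbb P^1$-bundle over a $\mathbb P^{\lambda_r-1}$-bundle over $\F_\lambda$, hence smooth and irreducible.
The condition $xF_{r+1}\subseteq L$ implies $xL^\perp\subseteq F_{r-1}$, by taking adjoints, so $x\in\fn_{F'}$.
Conversely, if $F\neq F'$, then $L=F_r\cap F'_r$ and every $x\in\fn_F\cap\fn_{F'}$ satisfies this condition.
Forgetting $L$ is therefore a proper birational map $\widetilde Z\to\ov Z_A$.

Let $S=\{b\mid p_b=r\}\subseteq\{\pm1,\dots,\pm d\}$, a set of cardinality $\lambda_r$.
The fixed points of $\widetilde Z$ over $(p,p)$ are indexed by $b\in S$, the hyperplane $L$ omitting $w_b$.
The four stages of the tower show that the Euler class of the tangent space at the point $b$ is
\[
\kappa_p\cdot\prod_{c\in S\setminus b}(t_b-t_c)\cdot(-2t_b)\cdot\frac{\kappa_p^\vee}{\prod_{c\in S}(t_b+t_c)}
=-\kappa_p\kappa_p^\vee\prod_{c\in S\setminus b}\frac{t_b-t_c}{t_b+t_c}.
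\]
Applying (L3) to $\widetilde Z\to\M\times\M$, we obtain
\[
\rho_v([\ov Z_A])_{pp}=-\sum_{b\in S}\ \prod_{c\in S\setminus b}\frac{t_b+t_c}{t_b-t_c}.
\]
The $b$-th product is the residue at $w=t_b$ of the form
\[
\frac{dw}{2w}\prod_{c\in S}\frac{w+t_c}{w-t_c}.
\]
Its other residues are $(-1)^{\lambda_r}/2$ at $0$ and $-1/2$ at $\infty$.
The residue theorem gives (\ref{vertex}).
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorems~\ref{odd} and~\ref{even}]
By Proposition~\ref{generators}, $\sigma_d$ maps the generators of $\U$ into the algebra $\rho_v(\bH(Z_v))$.
As $\rho_v$ is injective, we get a homomorphism $\rho_v^{-1}\sigma_d:\U\to\bH(Z_v)$, which sends $e_{i,\theta}$ to $\phi_v(\e_i)$ and $h_{i,\theta}$ to $\phi_v(\h_i)$.
These homomorphisms are compatible with the transfer maps, since this holds on generators.
They define a homomorphism
\[
\psi:\U\to\widehat\bH,\qquad \rho_v\phi_v\psi=\sigma_d\quad\text{for all }v,
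\]
with image $\bH_{n,\ve}$.
It is injective by Lemma~\ref{faithful}(b), and unique because its values on generators are prescribed.
The same argument for $\dot\U$ gives an injective homomorphism $\dot\psi$ with $\dot\psi(u1_{\ov\lambda}u')=\psi(u)\one_{\ov\lambda}\psi(u')$.
Its image is $\dot\bH_{n,\ve}$.

For the last sentence of Theorem~\ref{even}, let $n=2r$, and let $D$ be the diagonal matrix with $r$ entries $1$ followed by $r$ entries $-1$.
Then $DJD^{-1}=-J$, and $X\mapsto\mathrm{tr}(XJ)$ is a character of $\slt$.
Hence $X\mapsto DXD^{-1}-\frac12\mathrm{tr}(XJ)$ defines an automorphism of $\U$.
It sends $e_{r,\theta}$ to $-e_{r,\theta}-1$ and fixes the other generators.
Since $\alpha_r=0$, it respects (\ref{dotU}) and induces an automorphism of $\dot\U$ fixing each $1_{\ov\lambda}$.
Compose $\psi$ and $\dot\psi$ with these automorphisms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{basis}]
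Fix $\ov\mu\in\ov\Lambda$ and $N\geq0$.
Let $\Sigma$ be the finite set of $\ov A$ with $\ov{\co(A)}=\ov\mu$ and $\|A\|\leq N$.
Suppose that $\ov A\in\Sigma$ and that $[\ov Z_{\ov B}]$ occurs in $\dot\psi(\dot m_{\ov A})$.
Choose a representative $B\in\Theta_v$.
By Proposition~\ref{rho}, there are $p,q$ with $\sigma_d(\dot m_{\ov A})_{pq}\neq0$ and $Y_B\subseteq\ov Y_{A(p,q)}$.
Then $\ov{\lambda(q)}=\ov\mu$, and $\|A(p,q)\|\leq N$ by Lemma~\ref{faithful}(a).
So $\ov B\in\Sigma$ by (\ref{closure}).

Thus $\dot\psi$ embeds $\mathrm{span}\{\dot m_{\ov A}\mid\ov A\in\Sigma\}$ in $\mathrm{span}\{[\ov Z_{\ov A}]\mid\ov A\in\Sigma\}$.
Both spaces have dimension $\#\Sigma$, so the embedding is onto.
Now let $\ov\mu$ and $N$ vary.
\end{proof}

\subsection{Comparison of the middle generators}
\label{comparison}

Let $n=2r$.
For $i\neq r$, our $\e_i$ is the element defined in~\cite[\S3.2]{L21}.
For $i=r$, two elements appear in that paper.

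The proof in~\cite[\S4.3]{L21} regards an $n$-step flag as an $(n+1)$-step flag with $F_r$ repeated.
It works with the restriction of $\e'_r\e'_{r+1}-\h'_r$, where the primes refer to $n+1$ steps.
On words avoiding the middle letter $r+1$, the element $e_{r,\theta}e_{r+1,\theta}-h_{r,\theta}$ of $\U(\mathfrak{sl}_{n+1}^\theta)$ acts as $E_{r,r+2}+E_{r+2,r}$.
By Propositions~\ref{rho} and~\ref{generators}, this restriction is our $\phi_v(\e_r)$, for both values of $\ve$.

The closed formula printed in~\cite[\S3.2]{L21} is, in our notation,
\[
\widetilde\e_r=\sum_{\ov A\in\ov\Theta(r)}(-1)^{a_{rr}-\delta_{1,\ve}}
\Big([\ov Z_{\ov A}]-\ve\,\delta_{-1,(-1)^{a_{rr}}}\one_{\ov{\ro(A)}}\Big).
\]
Since $\ro(A)_r=a_{rr}+1$, this says that
\[
\widetilde\e_r=-\e_r-1\quad(\ve=-1),\qquad\qquad
\widetilde\e_r=-\e_r-\sum_{\ov\lambda:\ \lambda_r\text{ even}}\one_{\ov\lambda}\quad(\ve=1).
\]
For $\ve=-1$, Theorem~\ref{even} covers $\widetilde\e_r$.
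For $\ve=1$ and $n=2$, both conclusions also hold for $\widetilde\e_r$.
Indeed, $\U=\Q[e_{1,\theta}]$ and $\dot\U$ is a direct sum of two copies of this ring, on each of which the change is an affine substitution.

For $\ve=1$ and $n\geq4$, the printed formula cannot be right.
Put $e=e_{r-1,\theta}$.
In $\slt$ we have $[e_{r,\theta},[e_{r,\theta},e]]=e$.
Take $v=2$, so that $\TT_d=\Q^n$, and put $\widetilde t=\rho_2\phi_2(\widetilde\e_r)$.
This operator sends $u_r\mapsto-u_{r+1}$, $u_{r+1}\mapsto-u_r$, and $u_j\mapsto-u_j$ for all other $j$.
Both $u=u_r+u_{r+1}$ and $eu=u_{r-1}+u_{r+2}$ are eigenvectors of $\widetilde t$ with eigenvalue $-1$.
Therefore $[\widetilde t,[\widetilde t,e]]u=0\neq eu$, and no homomorphism sends $e_{r,\theta}$ to $\widetilde\e_r$ and $e_{r-1,\theta}$ to $\e_{r-1}$.
The diagonal term has to be dropped, as it is in Theorem~\ref{even}.
Geometrically, the orbit in case (iii) is closed for the orthogonal group, so there is nothing to correct for.

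\begin{rem}
By Proposition~\ref{basis}, $\rho_v(\bH(Z_v))=\sigma_d(\dot\U)$.
This algebra commutes with the hyperoctahedral group $W$, which acts on $\TT_d$ by permuting the factors and applying $J$ to them.
The $W$-orbits on pairs of words are indexed by $\Theta_v$.
Comparing dimensions, $\rho_v$ is an explicit isomorphism from $\bH(Z_v)$ onto the hyperoctahedral Schur algebra $\End_W(\TT_d)$ of~\cite{Gr97}.
The existence of such an isomorphism is known; see~\cite{L21,LXY24}.
\end{rem}

\begin{thebibliography}{99999}\frenchspacing

\bibitem[AF24]{AF24}
D. Anderson and W. Fulton,
{\em Equivariant cohomology in algebraic geometry},
Cambridge Studies in Advanced Mathematics {\bf 210}, Cambridge University Press, 2024.

\bibitem[AB84]{AB84}
M. Atiyah and R. Bott,
{\em The moment map and equivariant cohomology},
Topology {\bf 23} (1984), 1--28.

\bibitem[BKLW]{BKLW}
H. Bao, J. Kujawa, Y. Li and W. Wang,
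{\em Geometric Schur duality of classical type},
Transform. Groups {\bf 23} (2018), 329--389.

\bibitem[BLM]{BLM}
A. Beilinson, G. Lusztig and R. MacPherson,
{\em A geometric setting for the quantum deformation of $GL_n$},
Duke Math. J. {\bf 61} (1990), 655--677.

\bibitem[CG97]{CG97}
N. Chriss and V. Ginzburg,
{\em Representation theory and complex geometry},
Birkh\"auser, Boston, 1997.

\bibitem[DM19]{DM19}
Z. Dong and H. Ma,
{\em Equivariant homology theory and twisted Yangian},
arXiv:1911.07043.

\bibitem[FMX19]{FMX19}
Z. Fan, H. Ma and H. Xiao,
{\em Equivariant K-theory approach to $\imath$-quantum groups},
arXiv:1911.00851.

\bibitem[G91]{G91}
V. Ginzburg,
{\em Lagrangian construction of the enveloping algebra $U(sl_n)$},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 312} (1991), 907--912.

\bibitem[Gr97]{Gr97}
R. Green,
{\em Hyperoctahedral Schur algebras},
J. Algebra {\bf 192} (1997), 418--438.

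\bibitem[L21]{L21}
Y. Li,
{\em Quasi-split symmetric pairs of $U(\mathfrak{sl}_n)$ and Steinberg varieties of classical type},
Represent. Theory {\bf 25} (2021), 903--934.
Formulas are quoted from arXiv:2002.04422.

\bibitem[LXY24]{LXY24}
L. Luo, Z. Xu and Y. Yang,
{\em Geometric construction of Schur algebras},
arXiv:2411.18273.

\bibitem[MO19]{MO19}
D. Maulik and A. Okounkov,
{\em Quantum groups and quantum cohomology},
Ast\'erisque {\bf 408} (2019).

\bibitem[SW24]{SW24}
C. Su and W. Wang,
{\em Affine $\imath$quantum groups and Steinberg varieties of type C},
arXiv:2407.06865.

\bibitem[SY26]{SY26}
C. Su and Y. Yang,
{\em Twisted Yangians and Steinberg varieties of type C},
arXiv:2603.28084.

\bibitem[V93]{V93}
\'E. Vasserot,
{\em Repr\'esentations de groupes quantiques et permutations},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 26} (1993), 747--773.

\bibitem[Y26]{Y26}
Y. Yang,
{\em Lagrangian construction of the enveloping superalgebra $U(\mathfrak{gl}_{m|n})$},
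arXiv:2611.28832.

\end{thebibliography}

\end{document}
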